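# The stability region of twisted states on lattices of Kuramoto oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of identical phase oscillators can lock into many patterns besides synchrony. We study twisted states on periodic $m$-dimensional lattices in which oscillators interact up to distance $r$. Goebel, Mizuhara and Stepanoff showed that such a state is stable if all coupled oscillators differ in phase by less than $\pi/2$. We find the exact stability region, in every dimension, for all $r<2$ and all sufficiently large $r$. It is described by the positivity of one explicit $m\times m$ matrix. On a finite lattice this test can fail only for winding vectors within a bounded distance of the boundary of the region. For large $r$ the region is asymptotically a ball whose radius is set by a Bessel function, and the $\pi/2$ condition captures a fraction of it that tends to zero with increasing dimension. We also give a stability condition for all ranges whose constant is independent of the dimension and optimal.

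## 1 Introduction

The Kuramoto model is a standard description of synchronization in physical and biological networks. On spatially organized networks the synchronous state coexists with twisted states, in which the phase advances linearly in space. Deciding which of them are stable is a first step toward understanding multistability.

On rings this question is well understood. Wiley, Strogatz and Girvan [2] found the stability threshold in the continuum limit. Fourier formulas for the spectrum on finite circulant networks were used by Medvedev and Tang [3] and by Mihara and Medrano-T [4]. Loss of stability through long waves, the Eckhaus scenario, was described for partially coherent twisted states in [5].

Less is known in higher dimensions. Lee, Cho and Hong [6] treated twists along one axis with nearest neighbor coupling. Goebel, Mizuhara and Stepanoff [1] considered arbitrary twists, ranges and dimensions. Their main result [1, Theorem 2.7] gives stability when every pair of coupled oscillators differs in phase by less than $\pi/2$. This is sharp for nearest neighbors, but their stability and instability estimates already leave a gap when diagonal neighbors are included. To our knowledge, these remain the best explicit estimates for such lattices.

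The spectrum on a lattice is also given by a Fourier formula, but that formula leaves one inequality to check for every mode, with terms of both signs. We prove that the longest waves control all other modes, for all but finitely many coupling neighborhoods in each dimension. The analogous comparison for crystals, between Cauchy–Born and atomistic stability, was studied by Hudson and Ortner [7].

After stating the main theorem, we treat short ranges by algebraic inequalities and long ranges by an inequality for Bessel functions. We then give a stability condition for all ranges. Finally we estimate the eigenvalues on finite lattices, which proves that the criterion is sharp.

### 1.1 Model

Let $m\ge2$, $r\ge1$ and $L>2r$, and put $S_r=\{v\in\mathbb Z^m:|v|\le r\}$, where $|\cdot|$ is the Euclidean norm. In a rotating frame the model is

$$\dot\theta_p=\sum_{v\in S_r}\sin(\theta_{p+v}-\theta_p),\qquad p\in(\mathbb Z/L\mathbb Z)^m. \tag{1}$$

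For $q\in\mathbb Z^m$ with $|q_i|\le L/2$, the *$q$-twisted state* is $\theta_p=\alpha\cdot p+\text{const}$, with wave vector $\alpha=2\pi q/L$. It is an equilibrium because $S_r=-S_r$. *Stable* will mean asymptotically stable modulo a common phase shift, and *unstable* will mean not Lyapunov stable. The condition of [1] reads

$$|\alpha\cdot v|<\pi/2\quad\text{for all }v\in S_r. \tag{2}$$

We write $M\succeq0$ for positive semidefinite and $M\succ0$ for positive definite.

## 2 Stability of twisted states

Define $F(\alpha)=\sum_{v\in S_r}\cos(\alpha\cdot v)$ and

$$G(\alpha,k)=\sum_{v\in S_r}\cos(\alpha\cdot v)(1-\cos k\cdot v)=F(\alpha)-\tfrac12\big(F(\alpha+k)+F(\alpha-k)\big),$$

$$M(\alpha)=\sum_{v\in S_r}\cos(\alpha\cdot v)\,vv^T=-\nabla^2F(\alpha).$$

Thus $G(\alpha,k)=\frac12k^TM(\alpha)k+O(|k|^4)$. We start with the standard Fourier diagonalization (cf. [3, 4]).

**Lemma 2.1.** *The eigenvalues of the Jacobian $J$ at the $q$-twisted state are $-G(\alpha,k)$, where $k$ runs over $\frac{2\pi}L\mathbb Z^m$ modulo $2\pi\mathbb Z^m$. The state is stable if $G(\alpha,k)>0$ for all such $k\neq0$, and unstable if $G(\alpha,k)<0$ for one of them.*

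*Proof.* We have $(Jx)_p=\sum_v\cos(\alpha\cdot v)(x_{p+v}-x_p)$. Substitute $x_p=e^{ik\cdot p}$ and pair $v$ with $-v$. The mode $k=0$ is the common phase shift. ∎

Let $\mu$ be the uniform probability measure on the unit ball of $\mathbb R^m$, and let

$$f(t)=\int\cos(tx_1)\,d\mu(x)=\Gamma(\tfrac m2+1)(2/t)^{m/2}J_{m/2}(t).$$

Denote the first positive zero of $f''$ by $\xi=\xi_m$. We will see that $m+2<\xi_m^2<m+4$. The power series of $f$ gives $\xi_2\approx2.30$ and $\xi_3\approx2.50$.

Call $r$ *short* if $r<2$, or if $m=2$ and $r<\sqrt5$. Call $r$ *long* if $r\ge r_0$, with $r_0$ as in the next theorem. Put

$$\Omega_r=\begin{cases}\{\alpha:\ \max_i|\alpha_i|<\pi/2,\ \ M(\alpha)\succeq0\}&\text{for short }r,\\[2pt] \{\alpha:\ r|\alpha|\le\sqrt{m+4},\ \ M(\alpha)\succeq0\}&\text{for long }r.\end{cases}$$

**Theorem 2.2.** *There are constants $r_0\ge3$ and $C$, depending only on $m$, such that the following holds for every short or long $r$ and every $L>2r$.*

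*(a) If $\alpha\in\Omega_r$, the $q$-twisted state is stable.*

*(b) If $\operatorname{dist}\big(q,\frac L{2\pi}\Omega_r\big)>C$, it is unstable.*

*(c) If $\alpha\notin\Omega_r$, the $nq$-twisted state on the lattice of side $nL$ is unstable for all large $n$.*

*(d) For long $r$, $\ \{r|\alpha|\le\xi_m-C/r\}\subset\Omega_r\subset\{r|\alpha|\le\xi_m+C/r\}$.*

By (a) and (c), a wave vector is stable on every lattice that carries it if and only if it lies in $\Omega_r$. So no sufficient condition in terms of $q/L$ can improve on (a). Parts (a) and (d) are proved in this section, and parts (b) and (c) in Section 3.

### 2.1 Nearest neighbor and diagonal interactions

Let $r$ be short. The neighborhood $S_r$ depends only on $N=\lfloor r^2\rfloor$, so we may take $r=\sqrt N$. Reflecting coordinates allows us to assume $\alpha_i\ge0$. Write

$$w_i=2\cos\alpha_i,\quad z_i=2\sin\alpha_i,\quad c_i=\cos k_i,\quad s_i=\sin k_i .$$

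For $N\le3$ we have $F=P(w)$, where $P=e_0+\dots+e_N$ is a sum of elementary symmetric polynomials. Let $P_i$ and $P_{ij}$ denote its partial derivatives, and let $wc=(w_ic_i)_i$. Since $P$ is multi-affine of degree at most three and $2\cos(\alpha_i\pm k_i)=w_ic_i\mp z_is_i$,

$$G=P(w)-P(wc)-\sum_{i<j}z_iz_js_is_jP_{ij}(wc), \tag{3}$$

$$M_{ii}=w_iP_i(w),\qquad M_{ij}=-z_iz_jP_{ij}(w)\quad(i\ne j). \tag{4}$$

For $(m,N)=(2,4)$ we use the polynomial $P$ of the case $N=2$. The four extra neighbors $(\pm2,0),(0,\pm2)$ add $\sum_i4\cos(2\alpha_i)s_i^2$ to $G$ and $8\cos2\alpha_i$ to $M_{ii}$.

Let $K=\{\alpha:\max_i|\alpha_i|\le\pi/2,\ M(\alpha)\succeq0\}$. When $N=4$ we have $K=\Omega_r$, because $M_{ii}=-8$ if $|\alpha_i|=\pi/2$.

**Theorem 2.3.** *Let $r$ be short.*

*(i) If $\alpha\in\Omega_r$, then $G(\alpha,k)>0$ for all $k\notin2\pi\mathbb Z^m$.*

*(ii) If $\alpha\in[-\pi,\pi]^m\setminus K$, then $G(\alpha,k)<0$ for some $k\in\mathbb R^m$.*

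*(iii) If $r<2$ and $4\max_i|q_i|=L$, the $q$-twisted state is unstable.*

*Proof.* (i) All $w_i$ are positive, so it suffices to find $y\in\mathbb R^m$ with

$$G(\alpha,k)\ge\tfrac12y^TM(\alpha)y+\tfrac12\sum_iw_i(1-c_i)^2. \tag{5}$$

For $N\ne3$ take $y=s$. Then (5) follows from (3), (4) and

$$1-c_i=\tfrac12s_i^2+\tfrac12(1-c_i)^2,\qquad 1-c_ic_j\ge\tfrac12(s_i^2+s_j^2). \tag{6}$$

The extra terms for $N=4$ are equal on the two sides of (5).

For $N=3$, add an index $0$ with $w_0=c_0=1$ and $s_0=0$. Then

$$P(w)=1+\sum_{i\ge1}w_i+\sum_Tw_T,$$

where $T$ runs over the three-element subsets of $\{0,\dots,m\}$ and $w_T=\prod_{l\in T}w_l$. For $i\ge1$, let $\rho_i\in[0,1]$ be the average of $\max(|c_j|,|c_l|)$ over pairs $\{j,l\}\subset\{0,\dots,m\}\setminus\{i\}$, with weights $w_jw_l$. Set $y_i=\sqrt{\rho_i}\,|s_i|$.

We first bound the cross terms. Fix distinct $i,j\ge1$, and let $\rho$ be the average of $|c_l|$ over $l\in\{0,\dots,m\}\setminus\{i,j\}$, with weights $w_l$. Then $|P_{ij}(wc)|\le\rho P_{ij}(w)$.

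We claim that $\rho\le\rho_i$. The pairs containing $j$ have average at least $\rho$. For the other pairs, list the indices $l\ne i,j$ in order of decreasing $|c_l|$, and let $W_l$ be the total weight of the indices after $l$. The weighted sum of $\max-\rho$ over these pairs is $\sum_lw_l(|c_l|-\rho)W_l$. This is nonnegative by Chebyshev's sum inequality, because $|c_l|$ and $W_l$ are both nonincreasing along the list. The claim follows. By symmetry $\rho\le\sqrt{\rho_i\rho_j}$, and hence

$$z_iz_js_is_jP_{ij}(wc)\le-M_{ij}y_iy_j. \tag{7}$$

For the diagonal terms, the definition of $\rho_i$ gives

$$\tfrac12\sum_{i\ge1}M_{ii}y_i^2=\tfrac12\sum_{i\ge1}w_iy_i^2+\sum_Tw_T\cdot\tfrac12\sum_{i\in T}s_i^2\max_{j\in T\setminus\{i\}}|c_j|.$$

If $T=\{i,j,l\}$ with $|c_i|\ge|c_j|\ge|c_l|$, the factor multiplying $w_T$ is

$$\tfrac12s_i^2|c_j|+\tfrac12(s_j^2+s_l^2)|c_i|\le(1-|c_i|)+|c_i|(1-|c_jc_l|)\le1-c_ic_jc_l .$$

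Together with $y_i^2\le s_i^2$ and (6), this shows that

$$P(w)-P(wc)\ge\tfrac12\sum_{i\ge1}M_{ii}y_i^2+\tfrac12\sum_{i\ge1}w_i(1-c_i)^2.$$

Combining this with (3) and (7) proves (5).

(ii) If some $w_i$ is negative, take $k_i=\pi$ when $w_i<0$ and $k_i=0$ otherwise. Then $G=P(w)-P(|w_1|,\dots,|w_m|)<0$. If no $w_i$ is negative, then $M(\alpha)$ has a negative eigenvalue, and we take a small eigenvector for $k$.

(iii) Suppose $\alpha_1=\pi/2$. Configurations of the form $\theta_p=\alpha\cdot p+x_{p_1}$ are invariant under (1). With $\delta_j=x_{j+1}-x_j$ and $\gamma=P_1(w)\ge1$, they satisfy

$$\dot x_j=\gamma(\cos\delta_j-\cos\delta_{j-1}).$$

The energy $E=\sum_j\sin\delta_j$ satisfies $\dot E=-\gamma\sum_j(\cos\delta_j-\cos\delta_{j-1})^2$. At an equilibrium with $\max_j|\delta_j|\le1$, all $|\delta_j|$ are equal and $\sum_j\delta_j=0$, so $E=0$. But $\delta=((L-1)\varepsilon,-\varepsilon,\dots,-\varepsilon)$ has $E<0$ for small $\varepsilon>0$, since $L\ge4$. By LaSalle's principle, the solution starting there must leave $\{\max_j|\delta_j|\le1\}$. ∎

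Part (i) proves Theorem 2.2(a) for short $r$. Part (iii) settles the borderline case left open in [1, Remark 2.4]. After the reduction to a ring, it is also an instance of Sclosa's theorem that equilibria with zero Jacobian are unstable [8].

For $r=\sqrt2$, the matrix $M$ is a diagonal matrix minus $zz^T$. So in every dimension $\Omega_{\sqrt2}$ consists of the $\alpha$ with $\max_i|\alpha_i|<\pi/2$ and

$$\sum_{i=1}^m\frac{2\sin^2\alpha_i}{2\sin^2\alpha_i+\cos\alpha_i\big(1+2\sum_{j\ne i}\cos\alpha_j\big)}\le1 .$$

For $m=2$ and $q_1=q_2>0$, the threshold is $\cos\alpha_1=(\sqrt{33}-1)/8$, that is, $q_1/L\approx0.149$. The estimates of [1] place it between $0.125$ and about $0.190$.

### 2.2 Long range interactions

We rescale by $a=r\alpha$ and $b=rk$, and put

$$\Phi_r(a)=\frac{F(a/r)}{|S_r|},\qquad g_r(a,b)=\frac{G(a/r,b/r)}{|S_r|},\qquad H_r(a)=\frac{M(a/r)}{r^2|S_r|}.$$

The continuum counterparts are $\Phi(a)=f(|a|)$, $H=-\nabla^2\Phi$, and

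$$g(a,b)=f(|a|)-\tfrac12\big(f(|a+b|)+f(|a-b|)\big).$$

Let $j_1<j_2<\cdots$ be the positive zeros of $J_{m/2+1}$. We use Bessel's equation, the product formula and Rayleigh's sums [9], in the form

$$f''+\frac{m+1}tf'+f=0,\qquad u(t):=-f'(t)=\frac t{m+2}\prod_n\Big(1-\frac{t^2}{j_n^2}\Big),$$

$$\sum_nj_n^{-2}=\frac1{2(m+4)},\qquad\sum_nj_n^{-4}=\frac1{2(m+4)^2(m+6)}.$$

In particular, $f$ decreases on $[0,j_1]$, and $j_1>\sqrt{m+4}$.

**Lemma 2.4.** *We have $m+2<\xi^2<m+4$ and $2\xi<j_1$. Moreover:*

*(i) $f''<0$ on $[0,\xi)$, $f''>0$ on $(\xi,j_1)$, $f'''(\xi)>0$ and $f''''(\xi)<0$;*

*(ii) $u(\xi+\tau)>u(\xi-\tau)$ for $0<\tau<\xi$;*

*(iii) $f\ge-1/\pi$ everywhere, $|f|\le1/\pi$ on $[j_1,\infty)$, and $f(\xi)>3/8$.*

*Proof.* The function

$$\ell(t)=\frac{u'(t)}{u(t)}=\frac1t-\sum_n\Big(\frac1{j_n-t}-\frac1{j_n+t}\Big)$$

has negative derivative on $(0,j_1)$ and runs from $+\infty$ to $-\infty$. Since $f''=-u\ell$ and $f''(0)=-1/(m+2)$, the unique zero of $\ell$ there is $\xi$. The first three claims of (i) follow.

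Put $x_n=\xi/j_n$. The equation $\ell(\xi)=0$ says that

$$1=\sum_n\frac{2x_n^2}{1-x_n^2}=\frac{\xi^2}{m+4}+\sum_n\frac{2x_n^4}{1-x_n^2}. \tag{8}$$

Hence $\xi^2<m+4$. The Rayleigh sums then give

$$\sum_nx_n^2<\frac12,\qquad\sum_nx_n^4<\frac1{2(m+6)}\le\frac1{16}.$$

So every $x_n<1/2$, and in particular $2\xi<j_1$. The last sum in (8) is now less than $4/(3(m+6))$, which gives $\xi^2>m+2$.

Let $\varphi_l(x)=\big(\frac x{1-x}\big)^l-\big(\frac x{1+x}\big)^l$. Expanding geometric series, for $|s|<1$ we obtain

$$\frac\xi2\big(\ell(\xi+\xi s)+\ell(\xi-\xi s)\big)=\sum_{l\text{ odd}}s^{l-1}\Big(1-\sum_n\varphi_l(x_n)\Big).$$

The term $l=1$ vanishes by (8). For $l\ge3$, the function $\varphi_l(x)/x^4$ is a power series with nonnegative coefficients. Therefore $\varphi_l(x_n)\le16x_n^4\varphi_l(\frac12)<16x_n^4$, and every remaining coefficient is positive.

In particular $\ell''(\xi)>0$, so $f''''(\xi)=-u(\xi)\ell''(\xi)<0$. Also, $\log\big(u(\xi+\tau)/u(\xi-\tau)\big)$ has positive derivative on $(0,\xi)$, which proves (ii).

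The density of $x_1$ under $\mu$ is even and nonincreasing in $|x_1|$. It is thus a mixture of uniform densities on symmetric intervals, so $f\ge\inf_t(\sin t)/t\ge-1/\pi$. At $j_1$ we have $f'=0$ and $f=-f''\le0$. By Bessel's equation, $f^2+f'^2$ is nonincreasing, so $|f|\le1/\pi$ on $[j_1,\infty)$. The same equation at $\xi$ gives

$$f(\xi)=\frac{m+1}{m+2}\prod_n(1-x_n^2)\ge\frac34\Big(1-\sum_nx_n^2\Big)>\frac38.\qquad∎$$

**Lemma 2.5.** *If $|a|\le\xi$, then $g(a,b)>0$ for all $b\ne0$. If $|a|>\xi$, then $g(a,b)<0$ for some $b$.*

*Proof.* Let $\rho=|a|\le\xi$. We need three facts. First, monotonicity on $[0,j_1]$ and Lemma 2.4(iii) give

$$f(t)<f(\rho)\quad\text{for all }t>\rho. \tag{9}$$

Second, $u(\rho+\tau)>u(\rho-\tau)$ for $0<\tau<\rho$. If $\rho+\tau\le\xi$, this holds because $u$ increases on $[0,\xi]$. Otherwise Lemma 2.4(ii) gives $u(\rho+\tau)>u(2\xi-\rho-\tau)\ge u(\rho-\tau)$. Integrating,

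$$f(\rho+\tau)+f(\rho-\tau)<2f(\rho)\quad\text{for }0<\tau\le\rho. \tag{10}$$

Third, let $0\le\tau\le\xi$. The integral defining $f$ gives

$$f(2\xi+\tau)+f(2\xi-\tau)-2f(2\xi)=-2\int\cos(2\xi x_1)(1-\cos\tau x_1)\,d\mu\le2(1-f(\tau)).$$

Integrating Lemma 2.4(ii) gives $f(2\xi-\tau)-f(2\xi)\ge1-f(\tau)$. Subtracting, and then applying (10) at $\rho=\tau=\xi$, we get

$$f(\tau)+f(2\xi+\tau)\le1+f(2\xi)<2f(\xi). \tag{11}$$

Now let $b\neq0$, and let $s\le t$ be the two numbers $|a\pm b|$. Then $t>\rho$ and $2\rho-s\le t\le2\rho+s$. We must show that $f(s)+f(t)<2f(\rho)$.

- If $s\ge\rho$, this follows from (9).
- If $s<\rho$ and $t\le2\xi$, then $f(t)\le f(2\rho-s)$, since $2\xi<j_1$. Now (10) applies with $\tau=\rho-s$.
- If $s<\rho$ and $t>2\xi$, then $\tau=t-2\xi\le s<\xi$. By (11), $f(s)+f(t)\le f(\tau)+f(2\xi+\tau)<2f(\xi)\le2f(\rho)$.

For the second statement, suppose first that $\xi<|a|<j_1$. Then $f''(|a|)>0$, and a small $b$ parallel to $a$ works. If $|a|\ge j_1$, then $g(a,a)\le\frac3{2\pi}-\frac12<0$ by Lemma 2.4(iii). ∎

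To return to the lattice we use two estimates, with constants depending on $m$.

First, $\Phi_r$ is a normalized Riemann sum for $\Phi$ with mesh $1/r$. The cells meeting the unit sphere have total volume $O(1/r)$. So each derivative of $\Phi_r-\Phi$, including the zeroth, is $O(1/r)$ on bounded sets.

Second, on the period cell $Q_r=[-\pi r,\pi r]^m$,

$$|\Phi_r(a)|\le C_1/|a|. \tag{12}$$

To see this, sum first along a coordinate for which $|a_i|$ is largest. There are at most $(2r+1)^{m-1}$ geometric sums. Each is bounded by $1/|\sin(a_i/2r)|\le\pi r\sqrt m/|a|$, while $|S_r|$ has order $r^m$.

Since $f(t)\to0$ as $t\to\infty$, these estimates show that $\sup_{Q_r}|\Phi_r-\Phi|\to0$. By periodicity and Lemma 2.4(iii), $\Phi_r\ge-1/2$ everywhere once $r$ is large.

**Theorem 2.6.** *For sufficiently large $r$, Theorem 2.2(d) holds, and $G(\alpha,k)>0$ for all $\alpha\in\Omega_r$ and $k\notin2\pi\mathbb Z^m$.*

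*Proof.* For $|a|\le\sqrt{m+4}$, the matrix $H(a)$ has eigenvalue $-f''(|a|)$ along $a$. In the orthogonal directions it has eigenvalue $u(|a|)/|a|$, which is bounded below by a positive constant. By Lemma 2.4(i), the least eigenvalue has the sign of $\xi-|a|$, and its modulus is at least a constant times $|\xi-|a||$. As $H_r-H=O(1/r)$, part (d) follows.

Suppose the second claim fails. Then there are $r_n\to\infty$, $a_n\in r_n\Omega_{r_n}$ and $b_n\in Q_{r_n}\setminus\{0\}$ with $g_{r_n}(a_n,b_n)\le0$. Along a subsequence, $a_n\to a$ with $|a|\le\xi$, and one of three cases occurs.

*Case 1: $|b_n|\to\infty$.* The points $a_n\pm b_n$ have distance at least $|b_n|-|a_n|$ from $2\pi r_n\mathbb Z^m$. By (12), $g_{r_n}(a_n,b_n)\to f(|a|)>0$, a contradiction.

*Case 2: $b_n\to b\ne0$.* Then $g(a,b)\le0$, contrary to Lemma 2.5.

*Case 3: $b_n\to0$ and $y_n=b_n/|b_n|\to y$.* Taylor's formula gives, uniformly in $n$,

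$$0\ge g_{r_n}(a_n,b_n)=\frac{|b_n|^2}2y_n^TH_{r_n}(a_n)y_n-\frac{|b_n|^4}{24}\partial_{y_n}^4\Phi_{r_n}(a_n)+O(|b_n|^6).$$

Dividing by $|b_n|^2$ shows that $y^TH(a)y\le0$. Hence $|a|=\xi$ and $y=\pm a/\xi$. The quadratic term is nonnegative by the definition of $\Omega_{r_n}$. Dropping it and dividing by $|b_n|^4$, we obtain $f''''(\xi)=\partial_y^4\Phi(a)\ge0$. This contradicts Lemma 2.4(i). ∎

This completes the proof of Theorem 2.2(a) and (d).

### 2.3 Arbitrary ranges and dimensions

The next result has no restriction on the range.

**Theorem 2.7.** *Let $r\ge1$. The $q$-twisted state is stable if $\lfloor r\rfloor\max_i|\alpha_i|<\pi/2$ and*

$$\sum_{i=1}^m\sin^2(\alpha_iv_i)\le1\quad\text{for all }v\in S_r. \tag{13}$$

*In particular, it is stable whenever $2\pi r\max_i|q_i|\le L$.*

*Proof.* Fix $v\in S_r$, and put $x_i=\alpha_iv_i$ and $y_i=k_iv_i$. The average of $\cos(\alpha\cdot v)(1-\cos k\cdot v)$ over all sign changes of the coordinates of $v$ is $(1-A)\prod_i\cos x_i$, where

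$$A\pm B=\prod_i(\cos y_i\pm\tan x_i\sin y_i).$$

We show that $|A|\le1$. A factor with $x_i=0$ only multiplies $A$ by $\cos y_i$, so we may discard such factors.

Say that a pair $(A,B)$ has *type* $\sigma\in(0,1]$ if $A^2+(\sigma^{-1}-1)B^2\le1$. The $i$th factor has type $\sin^2x_i$. Suppose $(A_1,B_1)$ and $(A_2,B_2)$ have types $\sigma_1$ and $\sigma_2$, with $\sigma=\sigma_1+\sigma_2\le1$. The numbers $\kappa_j=\sigma_j^{-1}-1$ then satisfy $\kappa_1\kappa_2\ge1$. For the product $A\pm B=(A_1\pm B_1)(A_2\pm B_2)$, the Cauchy–Schwarz inequality gives

$$\begin{aligned}A^2-B^2+\frac{B^2}\sigma&\le(A_1^2-B_1^2)(A_2^2-B_2^2)+\frac{A_2^2B_1^2}{\sigma_1}+\frac{A_1^2B_2^2}{\sigma_2}\\&\le(A_1^2+\kappa_1B_1^2)(A_2^2+\kappa_2B_2^2)\le1 .\end{aligned}$$

Thus types add under multiplication, and (13) implies $|A|\le1$.

Every orbit of sign changes therefore contributes a nonnegative amount to $G$. The nearest neighbors contribute $\sum_i2\cos\alpha_i(1-\cos k_i)$, which is positive for $k\notin2\pi\mathbb Z^m$. The last statement follows from $\sum_i\sin^2(\alpha_iv_i)\le r^2\max_i\alpha_i^2$. ∎

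Theorem 2.7 contains (2), because $\sin^2x+\sin^2y\le\sin^2(x+y)$ for $x,y\ge0$ with $x+y\le\pi/2$. The two conditions essentially agree for $m=2$, but the gain grows with the dimension.

For example, when $q_1=\dots=q_m$ and $r\to\infty$, condition (2) becomes $r|\alpha_1|<\pi/(2\sqrt m)$, whereas Theorem 2.7 allows $r|\alpha_1|\le1$. By Theorem 2.2 the true threshold tends to $\xi_m/\sqrt m$, which tends to $1$ as $m\to\infty$. So the constant $2\pi$ in Theorem 2.7 cannot be replaced by a smaller one independent of $m$.

## 3 Estimating eigenvalues of $J$ on finite lattices

Put $h=2\pi r/L$. In the rescaled variables $a=hq$, and the available modes are $b\in h\mathbb Z^m$. We first show that a negative direction of $H_r$ is detected by one of these modes.

**Theorem 3.1.** *Let $r\ge1$. If the least eigenvalue $\lambda$ of $H_r(a)$ satisfies $\lambda\le-h/\sqrt m$, then the $q$-twisted state is unstable.*

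*Proof.* By the symmetries of $S_r$, the average of $(b\cdot v/r)^2$ over $S_r$ is at most $|b|^2/m$. Hence the eigenvalues of $H_r(a)$ lie in $[-1/m,1/m]$. Since $|1-\cos Y-Y^2/2|\le Y^4/24$, we also have

$$2g_r(a,b)\le b^TH_r(a)b+\frac{|b|^4}{12m}.$$

Put $\sigma=h\sqrt m$. Then $\lambda\le-\sigma/m$, and so $\sigma\le1$. Let $y$ be a unit eigenvector for $\lambda$, and choose $b\in h\mathbb Z^m$ within distance $\sigma/2$ of $\frac32\sqrt\sigma\,y$. Then $\sigma\le|b|^2\le4\sigma$. The matrix $H_r(a)-\lambda I$ annihilates $y$ and has norm at most $2/m$, so $b^TH_r(a)b\le\lambda|b|^2+\sigma^2/(2m)$. Therefore

$$\frac{2g_r(a,b)}{|b|^2}\le-\frac\sigma m+\frac\sigma{2m}+\frac\sigma{3m}<0.\qquad∎$$

Next we show that the least eigenvalue crosses zero transversally. Let $K^*=rK$ for short $r$, and let $K^*=\{|a|\le\xi\}$ for long $r$. A dot now denotes the radial derivative, so that $\dot H_r(a)=\frac d{dt}H_r(ta)\big|_{t=1}$.

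**Lemma 3.2.** *There are $\eta,\Lambda,\kappa>0$, depending only on $m$, such that the following holds for $r$ short or sufficiently large. If $\operatorname{dist}(a,K^*)\le2\eta$, then*

*(i) $\Lambda H_r(a)-\dot H_r(a)\succeq\kappa I$;*

*(ii) $H_r(a)\succ0$ implies $a\in r\Omega_r$.*

*Proof.* For long $r$, (ii) holds once $\xi+2\eta<\sqrt{m+4}$. For $r<2$, we have $P_i(w)>0$ near $K$, so $M_{ii}>0$ forces $|\alpha_i|<\pi/2$ there. For $N=4$, the compact set $K$ lies in the open cube. This proves (ii).

For (i) we use the compactness argument of Finsler's lemma. Suppose a smooth symmetric matrix function $X$ is positive semidefinite on a compact set, and $y^T\dot Xy<0$ for every nonzero $y\in\ker X$ at each point of the set. Then $\Lambda X-\dot X\succ0$ on the set for large $\Lambda$, and hence uniformly on a neighborhood.

For long $r$, take $X=H$ on $K^*$. The kernel is nontrivial only when $|a|=\xi$. There it is spanned by $y=a/\xi$, and $y^T\dot Hy=-\xi f'''(\xi)<0$. The conclusion passes to $H_r$ for large $r$ by convergence of derivatives.

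For short $r$, take $X=M$ on $K$. Assume $\alpha_i\ge0$ and $My=0$ with $y\neq0$. If $\alpha_i=0$, then row $i$ has only a positive diagonal entry, so $y_i=0$. For $N\ge2$, the off-diagonal entries among the other indices are negative. By the Perron–Frobenius theorem we may therefore assume that all $y_i\ge0$. For $N=1$, both $M$ and $\dot M$ are diagonal, and the signs of the $y_i$ play no role.

If $N\ne3$, the explicit entries of $M$ show that all entries of $\dot M$ are nonpositive, with $\dot M_{ii}<0$ when $\alpha_i>0$. Hence $y^T\dot My<0$.

If $N=3$, let $D=\operatorname{diag}(P_i(w))$ and $\widetilde M=D^{-1/2}MD^{-1/2}$. Then

$$\widetilde M_{ii}=w_i,\qquad\widetilde M_{ij}=-z_iz_j\sqrt{\frac{P_{ij}}{P_i}\cdot\frac{P_{ij}}{P_j}},\qquad\frac{P_i}{P_{ij}}=1+w_j+\frac{e_2}{1+e_1},$$

where $e_1$ and $e_2$ involve the variables other than $w_i$ and $w_j$. The last ratio is nondecreasing in each $w_l\ge0$, because $(e_1-w_l)(1+e_1)\ge e_2$. So the radial derivative of $\widetilde M$ has the sign properties found in the previous paragraph. Since $My=0$, its quadratic form at $D^{1/2}y$ equals $y^T\dot My$, which is therefore negative. ∎

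*Proof of Theorem 2.2(b) and (c).* Suppose the state is not unstable. By Lemma 2.1, $g_r(a,b)\ge0$ for all $b\in h\mathbb Z^m$.

First, $|a|\le R$ for a constant $R=R(m)$. This is clear for short $r$. For long $r$, take $b=a$ to get

$$\Phi_r(a)\ge\tfrac12\big(1+\Phi_r(2a)\big)\ge\tfrac14,$$

and apply (12).

Second, there is $h_0=h_0(m)>0$ such that $h\le h_0$ forces $\operatorname{dist}(a,K^*)<\eta$. Consider the compact set of points with $|a|\le R$ and $\operatorname{dist}(a,K^*)\ge\eta$, intersected with $Q_r$ if $r$ is short. For short $r$, Theorem 2.3(ii) gives at each point a $b$ with $g_r(a,b)<0$. For long $r$, Lemma 2.5 does the same for $g$. By compactness, finitely many $b$ suffice, with a uniform negative upper bound. After increasing $r_0$, such a bound holds for $g_r$ in the long case too. As $g_r$ is $1$-Lipschitz in $b$, it remains negative when $b$ is rounded to $h\mathbb Z^m$, provided $h$ is small. This proves the claim.

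Now let $h\le h_0$ and put $t_*=1-2h/\kappa$. After decreasing $h_0$, we have $t_*>0$, and the segment from $t_*a$ to $a$ lies within $2\eta$ of $K^*$. By Lemma 3.2(i),

$$\frac d{dt}\big(t^{-\Lambda}H_r(ta)\big)\preceq-\kappa I\quad\text{for }t_*\le t\le1 .$$

Theorem 3.1 gives $H_r(a)\succeq-hI$. Hence $t_*^{-\Lambda}H_r(t_*a)\succeq H_r(a)+2hI\succ0$. By Lemma 3.2(ii), $t_*a\in r\Omega_r$, and so $\operatorname{dist}(a,r\Omega_r)\le2Rh/\kappa$.

If instead $h>h_0$, then $\operatorname{dist}(a,r\Omega_r)\le R\le Rh/h_0$, because $0\in\Omega_r$. Dividing by $h$ in both cases proves (b).

For (c), if $\alpha$ lies outside the closure of $\Omega_r$, then the distance in (b) grows linearly in $n$. The only other possibility is that $r<2$ and $\max_i|\alpha_i|=\pi/2$, and this is covered by Theorem 2.3(iii). ∎

Theorem 2.2 also counts the stable states. As $r\to\infty$ and $L/r\to\infty$, their number is asymptotic to

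$$\frac{\pi^{m/2}}{\Gamma(\frac m2+1)}\Big(\frac{\xi_mL}{2\pi r}\Big)^m .$$

In this limit, (2) describes the ball $r|\alpha|<\pi/2$. It therefore certifies the fraction $(\pi/(2\xi_m))^m$ of the stable twisted states. This is about $47\%$ in two dimensions and $25\%$ in three, and it tends to zero faster than exponentially in $m$.

## 4 Conclusion

We have determined the stability region of twisted states on lattices of any dimension, for all short and all sufficiently long coupling ranges. The region is described by the $m\times m$ matrix $M(\alpha)$, which governs the longest waves. It is exact as a criterion on $q/L$. On a given lattice it decides every winding vector outside a layer whose thickness is bounded independently of $r$ and $L$. Within that layer, one can use the exact eigenvalues of Lemma 2.1.

The constant $r_0$ comes from a compactness argument, and we have not computed it. For the finitely many neighborhoods between the short and long ranges, Theorems 2.7 and 3.1 give explicit stability and instability conditions, but we have not shown that long waves alone determine the boundary. We expect that they do, and leave this as an open problem.
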